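# Covers of the multiplicative group without excellence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zilber, and Bays and Zilber, proved that a cover of the multiplicative group of an algebraically closed field is determined by the field and by the part of the cover lying over the roots of unity. We give a short algebraic proof, valid in every characteristic and cardinality. It uses no model theory and no independent systems of fields. We filter the field by the degree of Galois extensions and apply Kummer duality once at each level.

## 1. Introduction

Let $F$ be an algebraically closed field of characteristic $p\ge0$, and let $\mu$ be its group of roots of unity. A *cover* of $F^\times$ is a surjective homomorphism $\mathrm{ex}:V\to F^\times$ from a $\mathbb Q$-vector space. An *isomorphism* $(V,F,\mathrm{ex})\to(V',F',\mathrm{ex}')$ consists of a group isomorphism $\theta:V\to V'$ and a field isomorphism $\sigma:F\to F'$ with $\mathrm{ex}'\circ\theta=\sigma\circ\mathrm{ex}$.

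**Theorem 1** ([Z1]; [BZ, Theorems 2.1 and 2.2]). *Let $\kappa$ be any cardinal.*

*(a) Up to isomorphism there is exactly one cover with kernel $\mathbb Z$ whose field has characteristic $0$ and transcendence degree $\kappa$.*

*(b) Let $p>0$, and fix a cover $\mathrm{ex}_0:\mathbb Q\to\overline{\mathbb F}_p^\times$ with kernel $\mathbb Z[1/p]$. Up to isomorphism over $(\mathbb Q,\overline{\mathbb F}_p,\mathrm{ex}_0)$, there is exactly one cover extending $\mathrm{ex}_0$, with kernel $\mathbb Z[1/p]$, whose field has transcendence degree $\kappa$.*

### Previous proofs

Zilber [Z1] treated characteristic $0$. Bays and Zilber [BZ] repaired a gap in his argument and added characteristic $p$. They prove a local freeness theorem for composita of independent systems of algebraically closed fields. From it they deduce excellence, and they conclude by the categoricity theorem for quasiminimal excellent classes [Z2, Ki].

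The simplest earlier route I know uses the theorem of Bays, Hart, Hyttinen, Kesälä and Kirby [BHHKK] that excellence follows from the other axioms of a quasiminimal class. This reduces the algebra to finitely generated extensions of $\mathbb Q(\mu)$ and of one algebraically closed field. It then needs non-splitting and isolation of types, an induction over $n$-dimensional independent systems, and the categoricity theorem. Bays, Hart and Pillay [BHP] prove a much more general result by first-order classification theory, again using independent systems.

### What is new

The new contribution is a proof that removes the whole model-theoretic part of these arguments and needs no substitute for independent systems.

The earlier proofs extend an isomorphism by finitely many elements at a time, so they need higher amalgamation to reach large cardinalities. Here we exhaust $F^\times$, up to taking roots, by a sequence of fields $K_1\subseteq K_2\subseteq\cdots$ such that $K_{n+1}^\times/K_n^\times$ is *free* modulo torsion. Kummer duality then handles an entire basis in one step, whatever its size. We obtain the following statement, in which the kernel is arbitrary (compare [BHP, Theorem 1.1]).

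**Theorem 2.** *Let $B$ be a transcendence basis of $F$, and let $K$ be the subfield generated by $\mu$ and $B$. Let $\mathrm{ex}:V\to F^\times$ and $\mathrm{ex}':V'\to F^\times$ be covers, and let*
$$\theta_0:\mathrm{ex}^{-1}(\mu)\to(\mathrm{ex}')^{-1}(\mu)$$
*be a group isomorphism with $\mathrm{ex}'\circ\theta_0=\mathrm{ex}$. Then there is an isomorphism of covers $(\theta,\sigma)$ such that $\theta$ extends $\theta_0$ and $\sigma$ fixes $K$ pointwise.*

The freeness results behind the tower are classical, and I claim no originality for them. They go back to Iwasawa [Iw], Schenkman [Sk] and May [M1, M2]; see [GHP] for their history. We prove what we need in full.

Sections 2–4 contain the complete proof of Theorems 1 and 2. The appendix is not used in that proof. It gives a short proof of the technical results of [BZ], and a counterexample answering the question in [BZ, Remark 2.1].

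## 2. Notation and textbook facts

"Free" means free abelian. For subfields $E\subseteq L$ of $F$, put
$$\sqrt E=\{x\in F^\times: x^m\in E\text{ for some }m\ge1\},$$
$$M(L)=L^\times/(L\cap\mu),\qquad M(L/E)=L^\times/(L\cap\sqrt E).$$
Thus $M(L)$ and $M(L/E)$ are the groups $L^\times$ and $L^\times/E^\times$ modulo torsion. An increasing chain indexed by ordinals is *continuous* if it takes unions at limit ordinals.

Besides basic field theory, including Steinitz's theorem and the irreducibility of cyclotomic polynomials, we use four facts.

**(T1)** Subgroups of free groups are free, and an extension of a free group by a free group is free. If $(A_\alpha)_{\alpha\le\lambda}$ is a continuous chain of abelian groups with each $A_{\alpha+1}/A_\alpha$ free, then $A_\lambda/A_0$ is free. (Lift bases of the successive quotients.)

**(T2)** If $N$ is a number field, then $M(N)$ is free. Indeed, the unit group is finitely generated and the group of fractional ideals is free.

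**(T3)** A discrete valuation has a finite, nonzero number of extensions to a finite field extension, and all are discrete.

**(T4)** (Kummer duality.) If $\mu\subseteq E$, then every homomorphism $\chi:\sqrt E\to\mu$ that is trivial on $E^\times$ has the form $\chi(x)=\tau(x)/x$ for some $\tau\in\mathrm{Aut}(F/E)$.

Fact (T4) is the limit, over $m$ not divisible by $p$, of Kummer duality in exponent $m$ [La, VI §8]. When $p>0$, the $p$-primary part of $\sqrt E/E^\times$ imposes no condition, since it has no nontrivial homomorphism to $\mu$.

## 3. The tower

**Lemma 3.** *Let $(E_\alpha)_{\alpha\le\lambda}$ be a continuous chain of subfields of $F$ with each $E_{\alpha+1}/E_\alpha$ finite, and let $L=E_\lambda$. Suppose that $E=E_0$ and every $E=E_{\alpha+1}$ satisfy:*

*(i) $M(E)$ is free;*

*(ii) for some $e\ge1$, which may depend on $E$, we have $x^e\in E^\times\mu$ for all $x\in L\cap\sqrt E$.*

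*Then $M(L/E_0)$ and $M(L)$ are free.*

*Proof.* Put $P_\alpha=L\cap\sqrt{E_\alpha}$. These groups form a continuous chain ending in $L^\times$. Fix $\alpha<\lambda$, and let $d$ and $\mathrm N$ be the degree and norm of $E_{\alpha+1}/E_\alpha$. For $y\in E_{\alpha+1}^\times$, the element $y^d/\mathrm N(y)$ is a root of unity if and only if $y\in\sqrt{E_\alpha}$. So, computing modulo $\mu$, we have injective homomorphisms
$$P_{\alpha+1}/P_\alpha\ \xrightarrow{\ x\mapsto x^e\ }\ M(E_{\alpha+1}/E_\alpha)\ \xrightarrow{\ y\mapsto y^d/\mathrm N(y)\ }\ M(E_{\alpha+1}).$$
Hence $P_{\alpha+1}/P_\alpha$ is free. By (T1), so is $L^\times/P_0=M(L/E_0)$. Finally, (ii) embeds $P_0/(L\cap\mu)$ in the free group $M(E_0)$, so $M(L)$ is free too. ∎

Call a subfield $E\subseteq F$ *good* if it contains $\mu$ and $M(E')$ is free for every finite extension $E'/E$. A finite extension of a good field is good.

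**Lemma 4.** *The field $K$ of Theorem 2 is good.*

*Proof.* Let $k$ be the field generated by $\mu$, so that $K=k(B)$.

*Step 1: $k$ is good.* If $p>0$, then $k=\overline{\mathbb F}_p$ and there is nothing to prove. If $p=0$, a finite extension of $k$ has the form $L=N(\mu)$ for a number field $N$. We apply Lemma 3 to the chain $E_j=N(\mu_{j!})$ for $j<\omega$, with $E_\omega=L$. Here $\mu_m$ is the group of $m$-th roots of unity. Condition (i) is (T2). For (ii) we use the standard argument for Schinzel's theorem on abelian binomials [Sz].

Let $E=E_j$, and let $e$ be the number of roots of unity in $E$. Let $x\in L^\times$ with $x^m\in E$, and let $r$ be the order of $x$ modulo $E^\times\mu$, so that $r\mid m$. Take any $h\in G=\mathrm{Gal}(L/E)$, and choose an integer $a$ with $h(\zeta)=\zeta^a$ for all $\zeta\in\mu_m$. Put $y=h(x)/x^a$. For $g\in G$ we have $g(x)/x\in\mu_m$, and $G$ is abelian, so
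$$\frac{g(y)}{y}=\frac{h\big(g(x)/x\big)}{\big(g(x)/x\big)^a}=1.$$
Thus $y\in E$. Since $h(x)/x\in\mu$, this gives $x^{a-1}\in E^\times\mu$. Hence $r\mid a-1$, and $h$ fixes $\mu_r$ pointwise. As $h$ was arbitrary, $\mu_r\subseteq E$. Therefore $r\mid e$, which proves (ii).

*Step 2: divisors.* We may assume $B\neq\emptyset$. Let $E/K$ be finite. By (T1), we may enlarge $E$ and assume that it is normal over $K$. The algebraic closure $k'$ of $k$ in $E$ is finite over $k$, because $[k':k]=[k'(B):k(B)]\le[E:K]$. So $M(k')$ is free by Step 1, and it remains to show that $E^\times/k'^\times$ is free.

Let $S$ be the set of discrete valuations of $k(B)$ consisting of $-\deg$ (total degree) and the $f$-adic valuations for irreducible $f\in k[B]$. Let $S_E$ be the set of their extensions to $E$.

For $x\in E^\times$, the nonzero coefficients of its minimal polynomial over $K$ are units at all but finitely many members of $S$. By (T3), $w(x)=0$ for all but finitely many $w\in S_E$. So $x\mapsto(w(x))_{w\in S_E}$ maps $E^\times$ to a direct sum of infinite cyclic groups.

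If $x$ is in the kernel, so are its conjugates over $K$. The coefficients of its minimal polynomial then have nonnegative value at every member of $S$, so they are constant polynomials. Thus the kernel is exactly $k'^\times$, and $E^\times/k'^\times$ is free. ∎

The next lemma is a form of May's theorem on extensions generated by elements of bounded degree [M2].

**Lemma 5.** *Let $E$ be good, and let $L/E$ be a Galois extension whose group has finite exponent $e$. Then $M(L/E)$ is free and $L$ is good.*

*Proof.* Write $L$ as the compositum over $E$ of a family $(N_\beta)_{\beta<\lambda}$ of finite Galois extensions. We show that $M(L/E)$ and $M(L)$ are free by induction on the ordinal $\lambda$, for all good base fields at once.

We apply Lemma 3 to the chain $E_\alpha=E(N_\beta:\beta<\alpha)$.

(i) The group $M(E_0)=M(E)$ is free by hypothesis. Let $\alpha<\lambda$. The field $E_{\alpha+1}$ is a Galois extension of finite exponent of the good field $N_\alpha$. Over $N_\alpha$ it is generated by the shorter family $(N_\alpha N_\beta)_{\beta<\alpha}$. So $M(E_{\alpha+1})$ is free by induction.

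(ii) Let $x\in L\cap\sqrt{E_\alpha}$. Since $\mu\subseteq E$, the map $g\mapsto g(x)/x$ is a homomorphism $\mathrm{Gal}(L/E_\alpha)\to\mu$. Its values have order dividing $e$, so $x^e\in E_\alpha$.

This completes the induction. Any finite extension of $L$ has the form $LE'$ with $E'/E$ finite. Applying what we have proved to $LE'/E'$ shows that $M(LE')$ is free. Thus $L$ is good. ∎

For $n\ge1$, let $K_n$ be the compositum of all Galois extensions of $K$ of degree at most $n$. In particular $K_1=K$. Put
$$D_0=\mu,\qquad D_n=\sqrt{K_n}\quad(n\ge1).$$

**Proposition 6.** *We have $\bigcup_nD_n=F^\times$, and $K_{n+1}^\times/(K_{n+1}\cap D_n)$ is free for every $n\ge0$.*

*Proof.* Every element of $F^\times$ has a positive power that is separable over $K$, and that power lies in some $K_n$. The exponent of $\mathrm{Gal}(K_n/K)$ divides $n!$, so each $K_{n+1}/K_n$ is Galois of finite exponent. Lemma 4 gives the case $n=0$ and shows that $K_1$ is good. Now apply Lemma 5 successively to $K_2/K_1$, $K_3/K_2$, and so on. ∎

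## 4. Proof of the theorems

*Proof of Theorem 2.* Put $W_n=\mathrm{ex}^{-1}(D_n)$. This is a $\mathbb Q$-subspace of $V$, since $F^\times/D_n$ is torsion-free, and $\bigcup_n W_n=V$. We construct linear maps $\theta_n:W_n\to V'$, each extending the previous one, and automorphisms $\sigma_n\in\mathrm{Aut}(F/K)$ such that
$$\mathrm{ex}'(\theta_nv)=\sigma_n(\mathrm{ex}\,v)\qquad(v\in W_n).\tag{$*$}$$
Start with the given $\theta_0$ and with $\sigma_0=\mathrm{id}$.

Suppose $\theta_n$ and $\sigma_n$ are given. By Proposition 6, choose elements $x_i\in K_{n+1}^\times$ whose classes form a basis of $K_{n+1}^\times/(K_{n+1}\cap D_n)$. Choose any $v_i\in V$ and $v_i'\in V'$ with
$$\mathrm{ex}(v_i)=x_i,\qquad \mathrm{ex}'(v_i')=\sigma_n(x_i).$$
The $x_i$ are multiplicatively independent modulo $D_n$, and $D_{n+1}/K_{n+1}^\times$ is torsion. So the classes of the $v_i$ form a $\mathbb Q$-basis of $W_{n+1}/W_n$. Extend $\theta_n$ linearly by $\theta_{n+1}(v_i)=v_i'$.

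We measure the failure of $(*)$ by
$$\chi(\mathrm{ex}\,v)=\frac{\sigma_n^{-1}\big(\mathrm{ex}'(\theta_{n+1}v)\big)}{\mathrm{ex}\,v}\qquad(v\in W_{n+1}).$$
The right side is a homomorphism in $v$. It is trivial on $W_n\supseteq\ker\mathrm{ex}$ and on each $v_i$. Hence $\chi:D_{n+1}\to F^\times$ is a well-defined homomorphism, trivial on $D_n$ and on each $x_i$, and therefore on $K_{n+1}^\times$. Since $D_{n+1}/K_{n+1}^\times$ is torsion, $\chi$ takes values in $\mu$.

By (T4) there is $\tau\in\mathrm{Aut}(F/K_{n+1})$ with $\tau(x)=\chi(x)x$ for all $x\in D_{n+1}$. Then $\theta_{n+1}$ and $\sigma_{n+1}=\sigma_n\circ\tau$ satisfy $(*)$.

Now let $\theta=\bigcup_n\theta_n$. By $(*)$, the automorphisms $\sigma_m$ with $m\ge n$ all agree on $D_n$. So the $\sigma_n$ stabilize pointwise to a field embedding $\sigma:F\to F$ over $K$, and $\mathrm{ex}'\circ\theta=\sigma\circ\mathrm{ex}$. The map $\sigma$ is onto because $F/K$ is algebraic. The map $\theta_0$ takes $\ker\mathrm{ex}$ bijectively to $\ker\mathrm{ex}'$, so $\theta$ is bijective by the five lemma. ∎

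*Proof of Theorem 1.* For existence, let $F$ have the required characteristic and transcendence degree. In case (a), define $\mathrm{ex}_0:\mathbb Q\to\mu$ by any isomorphism $\mathbb Q/\mathbb Z\cong\mu$. Since $\mu$ is divisible, $F^\times=\mu\times U$ with $U$ divisible and torsion-free. Take $V=\mathbb Q\oplus U$ and $\mathrm{ex}(q,u)=\mathrm{ex}_0(q)u$.

For uniqueness, let $(V,F,\mathrm{ex})$ and $(V',F',\mathrm{ex}')$ be two covers as in the statement. In any cover, $\mathrm{ex}^{-1}(\mu)$ is the $\mathbb Q$-span of the kernel.

(a) Let $z$ and $z'$ generate the kernels. The map $\mathrm{ex}(qz)\mapsto\mathrm{ex}'(qz')$, for $q\in\mathbb Q$, is an isomorphism between the groups of roots of unity. By irreducibility of the cyclotomic polynomials, it extends to an isomorphism of the fields they generate. By Steinitz's theorem, it extends further to $F\cong F'$. Identify the fields in this way and apply Theorem 2 with $\theta_0(qz)=qz'$.

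(b) By Steinitz's theorem, identify $F$ with $F'$ over $\overline{\mathbb F}_p$. Apply Theorem 2 with $\theta_0=\mathrm{id}_{\mathbb Q}$. ∎

## Appendix. The technical results of Bays and Zilber

The proof above bypasses [BZ, Theorem 2.3 and Proposition 2.4]. Since these are of independent interest, we reprove them here. The device of duplicating variables is in the spirit of the commutator argument in [BHHKK].

We work in an algebraically closed field $F$ of sufficiently large transcendence degree. Now $k$ denotes the algebraic closure of the prime field, and $\mathrm{acl}(S)$ the algebraic closure of $k(S)$. Let $R=\mathbb Z[1/p]$ if $p>0$, and $R=\mathbb Z$ if $p=0$. An $R$-module is *locally free* if its submodules of finite rank are free.

**Proposition A.1.** *Let $B$ be algebraically independent, and let $B_1,\dots,B_n\subseteq B$, where $n\ge0$. Put $L_i=\mathrm{acl}(B_i)$ and $H=k^\times L_1^\times\cdots L_n^\times$. Let $E$ be a finite extension of the perfect closure of $k(B)L_1\cdots L_n$. Then $E^\times/H$ is a locally free $R$-module.*

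This contains [BZ, Proposition 2.4]. Indeed, after enlarging $B$, the perfect closure of any finitely generated extension of $L_1\cdots L_n$ lies in such an $E$.

*Proof.* We use induction on $n$. If $n=0$, then $E$ is the perfect closure of a finite extension $E_0$ of $k(B)$. The divisor argument of Lemma 4 shows that $E_0^\times/k^\times$ is free, and $E^\times/k^\times$ is its tensor product with $R$.

Let $n>0$, and let $A\subseteq E^\times/H$ be a submodule of finite rank. Write $E=E_0L_n$, where $E_0$ is a finite extension of the perfect closure of $k(B)L_1\cdots L_{n-1}$. Choose $E_0$ to contain representatives of a maximal independent subset of $A$.

*First, $A\subseteq E_0^\times H/H$.* Since $H$ is divisible, each class in $A$ has a representative $y\in E\cap\sqrt{E_0}$. Restriction identifies $\mathrm{Gal}(E/E_0)$ with $\mathrm{Gal}(L_n/L_n\cap E_0)$. By Hilbert's Theorem 90, the continuous character $g\mapsto g(y)/y$ equals $g\mapsto g(l)/l$ for some $l\in L_n^\times$. Then $y/l\in E_0$, as required.

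*Next, we eliminate $L_n$.* Choose $s\in\mathrm{Aut}(F/L_n)$ such that $T=s(B\setminus B_n)$ is algebraically independent over $k(B)$. Put
$$B'=B\cup T,\qquad L_i'=\mathrm{acl}(B_i\cup sB_i)\ \ (i<n),\qquad H'=k^\times\prod_{i<n}(L_i')^\times.$$
The field $E'=E_0\,(sE_0)\,L_1'\cdots L_{n-1}'$ is finite over the perfect closure of $k(B')L_1'\cdots L_{n-1}'$. By induction, $(E')^\times/H'$ is locally free. The homomorphism $\delta(x)=x/s(x)$ maps $H$ into $H'$, so it induces a map
$$E_0^\times H/H\longrightarrow (E')^\times/H'.$$
It suffices to show that this map is injective.

Take a valuation on $\mathrm{acl}(B')$ that is trivial on $\mathrm{acl}(B)$ and gives the elements of $T$ values that are linearly independent over $\mathbb Q$. Its value group is the $\mathbb Q$-span of these values, and its residue field is $\mathrm{acl}(B)$. Fix compatible roots $t^q$ for $t\in T$ and $q\in\mathbb Q$. For $z\neq 0$, divide $z$ by the unique monomial $\prod t^{q_t}$ of the same value, and let $\pi(z)$ be the residue of the quotient.

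This "leading coefficient" $\pi$ is a multiplicative homomorphism fixing $\mathrm{acl}(B)^\times$. For $S\subseteq B'$, the value group of $k(S)$ is generated by the values of $S\cap T$, and its residue field is $k(S\cap B)$. Hence
$$\pi\big(\mathrm{acl}(S)^\times\big)\subseteq\mathrm{acl}(S\cap B)^\times.$$
In particular $\pi(H')\subseteq H$, and $\pi(sx)\in L_n^\times$ for $x\in E_0^\times$. So if $\delta(x)\in H'$, then $x=\pi(\delta x)\,\pi(sx)\in H$. ∎

A *division system* below an $r$-tuple $c$ in $F^\times$ is a homomorphism $\mathbb Q^r\to F^\times$ sending the standard basis to $c$. Equivalently, it is a compatible choice of roots of $c$.

**Corollary A.2** ([BZ, Theorem 2.3]). *With $L_i$ and $H$ as above, let $c=(a,b)$ be a finite tuple that is multiplicatively independent over $H$. Fix a division system below $a$, with image $a^{\mathbb Q}$. Then there is $m\geq1$ such that any two division systems below $b$ with the same $m$-th roots are conjugate over $L_1\cdots L_n(a^{\mathbb Q})$.*

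*Proof.* Enlarging $B$, choose $E$ as in Proposition A.1 containing $c$. Let $C$ be the $R$-span of $c$ in $E^\times/H$. The elements of $E^\times/H$ having a positive power in $C$ form a free $R$-module of finite rank. So for some $m$, all their $m$-th powers lie in $C$.

Take two systems below $b$ with the same $m$-th roots. Together with the system below $a$, they give systems $f_1,f_2:\mathbb Q^r\to\sqrt E$ below $c$. The homomorphism $f_2/f_1:\mathbb Q^r\to\mu$ is trivial on $\frac1m\mathbb Z^r$. It is therefore trivial on $\frac1mR^r$, because $\mu$ has no $p$-torsion when $p>0$.

By the independence of $c$ and the choice of $m$, we have $f_1^{-1}(E^\times)\subseteq\frac1mR^r$. So $f_1(q)E^\times\mapsto f_2(q)/f_1(q)$ is a well-defined character of a subgroup of $\sqrt E/E^\times$. It extends to the whole group, since $\mu$ is divisible. By (T4) there is $\tau\in\mathrm{Aut}(F/E)$ with $\tau f_1=f_2$. ∎

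Bays and Zilber ask [BZ, Remark 2.1] whether Corollary A.2 holds for arbitrary algebraically closed fields $L_i$ of finite transcendence degree, as was stated in [Z1, Theorem 2]. It does not. The example below is the classical factor system of an extension of an elliptic curve by $\mathbb G_m$. I am not aware of its earlier use for this purpose.

**Proposition A.3.** *There are algebraically closed fields $L_1,L_2,L_3\subseteq\mathbb C$ of transcendence degree $1$ and an element $b$, multiplicatively independent over $L_1^\times L_2^\times L_3^\times$, such that all roots of $b$ lie in $L_1L_2L_3$. In particular, distinct division systems below $b$ are never conjugate over $L_1L_2L_3$.*

*Proof.* Let $X$ be an elliptic curve over $k=\overline{\mathbb Q}$, and let $D$ be a divisor of degree $0$ whose class has infinite order. Let $p_1,p_2,p_3:X\times X\to X$ be the two projections and the sum. Embed $Z=k(X\times X)$ in $\mathbb C$, and let $L_i$ be the algebraic closure of $p_i^*k(X)$.

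For every divisor $D'$ of degree $0$, the divisor $p_3^*D'-p_1^*D'-p_2^*D'$ is principal [Mu, §8]. Write it as $\mathrm{div}(b_{D'})$, and put $b=b_D$.

Since $\mathrm{Pic}^0(X)$ is divisible, for each $m$ we can write $D=mD'+\mathrm{div}(g)$. Then, up to a constant,
$$b=b_{D'}^{\,m}\cdot\frac{p_3^*g}{p_1^*g\cdot p_2^*g}.$$
So $b$ is an $m$-th power in $L_1L_2L_3$, which contains $Z$ and $\mu$. Hence all roots of $b$ lie in that field.

Suppose that a positive power of $b$ equals $l_1l_2l_3$ with $l_i\in L_i^\times$. Take norms from $Z(l_1,l_2,l_3)$ to $Z$. The conjugates of $l_i$ lie in $L_i$, so its norm lies in $L_i\cap Z=p_i^*k(X)$. Thus $b^N=p_1^*g_1\cdot p_2^*g_2\cdot p_3^*g_3$ for some $N\ge1$ and $g_i\in k(X)^\times$. The fibres of $p_1,p_2,p_3$ are pairwise distinct irreducible curves. Comparing divisors along the fibres of $p_3$ gives $ND=\mathrm{div}(g_3)$, contrary to the choice of $D$. ∎
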